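\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ali}{{\alpha^{-1}}}
\newcommand{\bei}{{\beta^{-1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cp}[2]{\Delta_{#1,#2}}
\newcommand{\pa}{\varphi_\alpha}
\newcommand{\pb}{\varphi_\beta}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\p}{$\pi$\nobreakdash}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\begin{document}
\title{Traces on quasitriangular Hopf group-coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

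\begin{abstract}
We determine when the integral of a quasitriangular Hopf $\pi$-coalgebra gives rise to a $\pi$-trace. If the
components are non-zero and there is a ribbon structure, unimodularity is necessary and sufficient, in any dimension.
Over an algebraically closed field of characteristic different from $2$, we show that the ribbon structure can be
dispensed with, for all finite dimensional examples, exactly when no element of $\pi$ has the eigenvalue $-1$ in a
finite dimensional representation of $\pi$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section*{Introduction}

Hopf \p-coalgebras, where $\pi$ is a group, were defined by Turaev \cite{Tu} as a source of crossed \p-categories and
of homotopy quantum field theories. Their basic theory is due to Virelizier \cite{Vi1}, who proved the existence of the
integrals and traces needed for Hennings-type invariants of principal \p-bundles. The purpose of this paper is to find
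out which hypotheses of his theorem on traces are really needed.

A Hopf \p-coalgebra is a family of algebras $H=\{H_\al\}_{\al\in\pi}$ over a field $\kk$, with comultiplications
$H_{\al\be}\to H_\al\otimes H_\be$, a counit, and an antipode $S$. It is called finite dimensional if each $H_\al$ is,
and we call it \emph{full} if each $H_\al$ is non-zero. A quasitriangular one carries an action $\varphi$ of $\pi$ (the
crossing) and an $R$-matrix, which defines Drinfeld elements $u_\al$. A ribbon one has moreover a twist $\theta$. A
\p-trace is a family of symmetric forms $\tr_\al:H_\al\to\kk$ invariant under $S$ and $\varphi$. By
\cite[Theorem~3]{Vi1}, a finite dimensional $H$ has a non-zero right \p-integral $\lambda$, unique up to a scalar. By
\cite[Theorem~7]{Vi1}, if $H$ is also unimodular and ribbon, then
\begin{equation}\label{main}
\tr_\al(x)=\lambda_\al(u_\al\theta_\al x)\tag{$*$}
\end{equation}
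defines a \p-trace, provided that one of four further conditions holds: $H$ is semisimple, $H$ is cosemisimple,
$\lambda_1(\theta_1)\neq0$, or $\varphi$ is trivial on $H_1$. These conditions serve to ensure that the character
$\hp:\pi\to\kk^*$ by which the crossing acts on $\lambda$ is trivial.

The theory of integrals has since been extended in several ways. Abd El-hafez, Delvaux, and Van Daele \cite{ADV}
recovered it from multiplier Hopf algebras, and obtained uniqueness and the modular properties in any dimension. De
Commer \cite{DC} constructed invariant functionals on Galois objects. Beattie and Bulacu \cite{BB} expressed the
distinguished grouplike element of a quasitriangular Hopf algebra with integrals, of any dimension, through its
$R$-matrix. Following \cite{BBG}, Ha \cite{Ha} and Fontalvo Orozco and Gainutdinov \cite{FG} identified the symmetrized
integrals of finite dimensional pivotal Hopf \p-coalgebras with modified traces. These results do not concern invariance
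under a crossing. We know of no earlier work which removes the four conditions above, or which decides whether the twist
is needed.

In the first part of the paper (Sect.\@ \ref{s:int}--\ref{s:trace}), $H$ is a quasitriangular Hopf \p-coalgebra of any
dimension, over any field, such that $H_1$ has a non-zero integral. We show that $\hp(\al)$ is the double braiding of
$H_\al$ with the modular character of $H_1$. From this we deduce a necessary and sufficient condition for $\lambda$ to
give a \p-trace, and a parametrization of the traces so obtained (Theorem~\ref{t:trace}). In particular, \emph{if $H$ is
full and ribbon, then \eqref{main} is a \p-trace if and only if $H$ is unimodular}. Thus the four conditions and the
finiteness hypothesis can be dropped. Fullness cannot simply be omitted (Example~\ref{ex}).

In the second part (Sect.\@ \ref{s:notwist}), we ask whether the twist can be dropped as well. For $\pi=1$ it can, since
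$x\mapsto\lambda(ux)$ is a trace. In general the answer depends on the group. Let $\kk$ be algebraically closed of
characteristic different from $2$. We prove that \emph{every finite dimensional full unimodular quasitriangular Hopf
\p-coalgebra has a non-degenerate \p-trace if and only if no element of $\pi$ has the eigenvalue $-1$ in a finite
dimensional representation of $\pi$} (Theorem~\ref{t:groups}). For a finite group, this means that its order is odd.
Over other fields we only obtain a sufficient condition (Lemma~\ref{l:odd}).

Section~\ref{s:basic} fixes the notation. Section~\ref{s:int} contains the facts on integrals that we need in arbitrary
dimension. In Section~\ref{s:char}, we compute $\hp$ from the $R$-matrix. The criterion for the existence of \p-traces
is proved in Section~\ref{s:trace}, and the classification of groups in Section~\ref{s:notwist}.

\section{Basic definitions}\label{s:basic}
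We fix a group $\pi$ and a field $\kk$. Statements of \cite{Vi1} are numbered as in its arXiv version of December 2000.

\subsection{Hopf $\pi$-coalgebras}
A \emph{Hopf \p-coalgebra} consists of unital algebras $H_\al$ ($\al\in\pi$), coassociative algebra maps
$\cp{\al}{\be}:H_{\al\be}\to H_\al\otimes H_\be$, an algebra map $\epsilon:H_1\to\kk$ which is a counit for them, and
linear maps $S_\al:H_\al\to H_\ali$ such that
$$
S_\ali(x_{(1,\ali)})\,x_{(2,\al)}=\epsilon(x)1_\al=x_{(1,\al)}\,S_\ali(x_{(2,\ali)})\qquad(x\in H_1).
$$
Here $\cp{\al}{\be}(x)=x_{(1,\al)}\otimes x_{(2,\be)}$. We omit the degrees when the context determines them, and write
$S$ for $S_\al$ and $S^2$ for $S_\ali S_\al$. The antipode is an anti-homomorphism for both the product and the
coproduct, and the \emph{support} $\{\al\mid H_\al\neq0\}$ is a subgroup of $\pi$ \cite[Lemma~1, Corollary~1]{Vi1}. So
$H$ is full when its support is $\pi$. For $f\in H_1^*$ and $x\in H_\al$, we set $x\lh f=f(x_{(1,1)})x_{(2,\al)}$.

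\begin{lemma}\label{l:basic}
Let $H$ be a Hopf \p-coalgebra and $\al,\be\in\pi$.
\begin{enumerate}
\item If $y\in H_\al$ and $\cp{1}{\al}(y)=1_1\otimes y$, then $y\in\kk1_\al$.
\item If $H_\be\neq0$, then $\cp{\al}{\be}$ is injective.
\item If $S_1$ is bijective, then so is $S_\al$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Part (a), we have $y_{(1,\al)}\otimes y_{(2,\ali)}\otimes y_{(3,\al)}=1\otimes1\otimes y$. Hence
$y\otimes1=y_{(1)}\otimes S(y_{(2)})y_{(3)}=1\otimes y$, and $y$ is a scalar. Part (b) follows from the identity
$x\otimes1_\be=x_{(1,\al\be)}\otimes S(x_{(2,\bei)})x_{(3,\be)}$ for $x\in H_{\al\be}$.

For Part (c), we may assume $H_\al\neq0$. If $y\in H_\al$ and $S(y)=0$, then
$S(y_{(2,\al)})\otimes S(y_{(1,1)})=0$, so that $y_{(1,1)}\otimes S(y_{(2,\al)})=0$. Therefore
$y\otimes1=y_{(1,\al)}\otimes y_{(2,\ali)}S(y_{(3,\al)})=0$, and $S_\al$ is injective. Since $S_1$ is surjective and $S$
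is anti-comultiplicative, $\cp{\al}{\ali}(H_1)\subset H_\al\otimes S(H_\al)$. For $z\in H_\ali$, it follows that
$1_\al\otimes z=(S(z_{(1,\ali)})\otimes1)\cp{\al}{\ali}(z_{(2,1)})$ lies in $H_\al\otimes S(H_\al)$. So $S_\al$ is
surjective.
\end{proof}

\subsection{Quasitriangular Hopf $\pi$-coalgebras}
A \emph{crossing} is a family of algebra isomorphisms $\pb:H_\al\to H_{\be\al\bei}$ which commute with $\Delta$ and
$\epsilon$ and satisfy $\varphi_{\be\ga}=\pb\varphi_\ga$. They also commute with $S$. A crossed Hopf \p-coalgebra is
\emph{quasitriangular} if it is given invertible elements $R_{\al,\be}\in H_\al\otimes H_\be$ with
\begin{align}
&R_{\al,\be}\,\cp{\al}{\be}(x)=\bigl(x_{(2,\al)}\otimes\pa^{-1}(x_{(1,\al\be\ali)})\bigr)R_{\al,\be},\label{R1}\\
&(\id\otimes\cp{\be}{\ga})R_{\al,\be\ga}=(R_{\al,\ga})_{13}(R_{\al,\be})_{12},\label{R2}\\
&(\cp{\al}{\be}\otimes\id)R_{\al\be,\ga}=[(\id\otimes\pb^{-1})R_{\al,\be\ga\bei}]_{13}(R_{\be,\ga})_{23},\label{R3}\\
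&(\pb\otimes\pb)R_{\al,\ga}=R_{\be\al\bei,\be\ga\bei}.\label{R4}
\end{align}
We use the following facts, which hold in any dimension \cite[Lemmas 16 and 17]{Vi1}. The antipode is bijective,
$(\epsilon\otimes\id)R_{1,\al}=1_\al=(\id\otimes\epsilon)R_{\al,1}$, and
\begin{equation}\label{RS}
R_{\al,\be}^{-1}=(S\pa\otimes\id)R_{\ali,\be},\qquad(S\otimes S)R_{\al,\be}=(\pa\otimes\id)R_{\ali,\bei}.
\end{equation}
Write $R_{\al,\ali}=a\otimes b$ and $R_{\al,\al}=a'\otimes b'$, with summation understood. The \emph{Drinfeld element}
$u_\al=S\pa(b)\,a\in H_\al$ has inverse $b'S^2(a')$ and satisfies, for $x\in H_\al$,
\begin{gather}
S^2\pa(x)=u_\al xu_\al^{-1},\qquad\pb(u_\al)=u_{\be\al\bei},\label{u1}\\
\cp{1}{\al}(u_\al)=\bigl((R_{\al,1})_{21}R_{1,\al}\bigr)^{-1}(u_1\otimes u_\al).\label{u2}
\end{gather}
In particular $S^2(u_\al)=u_\al$. The elements $u_\al$ and $S(u_\ali)$ commute. We put $\ell_\al=S(u_\ali)^{-1}u_\al$ and
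$c_\al=S(u_\ali)u_\al$. Then
\begin{equation}\label{c}
\pa^2(x)=c_\al xc_\al^{-1},\qquad S(c_\al)=c_\ali,\qquad\pb(c_\al)=c_{\be\al\bei}.
\end{equation}

\subsection{Weak twists}
By a \emph{weak twist} of a crossed Hopf \p-coalgebra we mean a family of invertible elements $\theta_\al\in H_\al$ such
that, for all $\al,\be\in\pi$ and $x\in H_\al$,
\begin{equation}\label{twist}
\pa(x)=\theta_\al^{-1}x\theta_\al,\qquad S(\theta_\al)=\theta_\ali,\qquad\pb(\theta_\al)=\theta_{\be\al\bei}.
\end{equation}
The twist of a \emph{ribbon} Hopf \p-coalgebra is a weak twist subject to one more axiom, which prescribes
$\cp{\al}{\be}(\theta_{\al\be})$. That axiom will play no role.

\section{$\pi$-integrals in arbitrary dimension}\label{s:int}
This section reduces the theory of \p-integrals to that of the Hopf algebra $H_1$. Its content is essentially known:
over $\mathbb C$ and for bijective antipodes, compare \cite[\S2]{ADV} and the results of \cite{DC} on Galois objects. We
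give short proofs valid over any field.

\subsection{Reduction to the neutral component}
A \emph{right \p-integral} is a family of linear forms $\lambda_\al\in H_\al^*$ such that
$(\lambda_\al\otimes\id)\cp{\al}{\be}=\lambda_{\al\be}1_\be$. Left \p-integrals are defined symmetrically. For $\pi=1$ we
speak of integrals \emph{on} a Hopf algebra.

Suppose that there is a non-zero right integral $\lambda_1$ on $H_1$. We recall the following from \cite[Chapter~5]{DNR}
and \cite[\S2]{BBT} (applied to the coopposite Hopf algebra). The integral $\lambda_1$ is unique up to a scalar, $S_1$
is bijective, the form $(x,y)\mapsto\lambda_1(xy)$ is non-degenerate, and there is a unique algebra map $\nu:H_1\to\kk$
such that
$$
\lambda_1(xy)=\lambda_1(S^2(y\lh\nu)\,x)\qquad(x,y\in H_1).
$$
We say that $H$ is \emph{unimodular} if $\nu=\epsilon$. When $H_1$ is finite dimensional, $\nu$ is the distinguished
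grouplike element of $H_1^*$, and this is the usual notion. We define an algebra map $\chi:H_\al\to H_\al$ by
$\chi(y)=S^2(y\lh\nu)$.

\begin{theorem}\label{t:int}
Let $H$ be a Hopf \p-coalgebra.
\begin{enumerate}
\item The map $\lambda\mapsto\lambda_1$ is a bijection from the right \p-integrals for $H$ to the right integrals on
$H_1$.
\end{enumerate}
Let $\lambda$ be a non-zero right \p-integral. Then, for all $\al\in\pi$:
\begin{enumerate}\setcounter{enumi}{1}
\item The maps $S$ and $\chi$ are bijective, the form $(x,y)\mapsto\lambda_\al(xy)$ on $H_\al$ is non-degenerate, and
$\lambda_\al(xy)=\lambda_\al(\chi(y)x)$.
\item There is a unique $g_\al\in H_\al$ such that $(\id\otimes\lambda_\be)\cp{\al}{\be}=\lambda_{\al\be}\,g_\al$ for all
$\be\in\pi$. It satisfies $\lambda_\ali(S(x))=\lambda_\al(g_\al x)$ for $x\in H_\al$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let us prove Part (a). Let $\lambda_1$ be a right integral on $H_1$ and $x\in H_\al$. The element $y=x\lh\lambda_1$
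satisfies $\cp{1}{\al}(y)=1\otimes y$. By Lemma~\ref{l:basic}(a), there is a unique $\lambda_\al\in H_\al^*$ with
$x\lh\lambda_1=\lambda_\al(x)1_\al$. Any right \p-integral extending $\lambda_1$ must be given by this formula. For
$x\in H_{\al\be}$,
$$
\lambda_\al(x_{(1,\al)})1_\al\otimes x_{(2,\be)}=\cp{\al}{\be}(x\lh\lambda_1)=\lambda_{\al\be}(x)1_\al\otimes1_\be.
$$
This is the required identity if $H_\al\neq0$. If $H_\al=0$, then $H_\be=0$ or $H_{\al\be}=0$, and the identity is
trivial.

Now let $\lambda\neq0$. The antipode is bijective by Lemma~\ref{l:basic}(c), and hence so is $\chi$. For $x\in H_\al$
and $y\in H_{\al\be}$, we have
\begin{equation}\label{inv}
\lambda_\al(x\,y_{(1,\al)})\,S(y_{(2,\be)})=\lambda_{\al\be}(x_{(1,\al\be)}\,y)\,x_{(2,\bei)},
\end{equation}
because both sides equal $\lambda_{\al\be}(x_{(1)}y_{(1)})\,x_{(2)}y_{(2)}S(y_{(3)})$.

To prove Part (b), let $x,y\in H_\al$ and $z=\chi(y)$. Then $\cp{1}{\al}(z)=\chi(y_{(1)})\otimes S^2(y_{(2)})$, and so
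\begin{align*}
\lambda_\al(xy)1_\al&=S^2\bigl(\lambda_1(x_{(1)}y_{(1)})\,x_{(2)}y_{(2)}\bigr)\\
&=\lambda_1(z_{(1,1)}x_{(1,1)})\,S^2(x_{(2,\al)})\,z_{(2,\al)}\\
&=\lambda_\al(z_{(1,\al)}x)\,S(z_{(2,\ali)})\,z_{(3,\al)}\quad\text{by \eqref{inv}}\\
&=\lambda_\al(zx)1_\al.
\end{align*}
If $\lambda_\al(H_\al y)=0$, then \eqref{inv} gives $\lambda_1(xy_{(1,1)})S(y_{(2,\al)})=0$ for all $x\in H_1$. Thus
$y_{(1,1)}\otimes S(y_{(2,\al)})=0$, whence $S(y)=0$ and $y=0$. Non-degeneracy on the other side follows since $\chi$ is
bijective.

For Part (c), choose $a\in H_1$ with $\lambda_1(a)=1$. We must set $g_\al=a_{(1,\al)}\lambda_\ali(a_{(2,\ali)})$. For
$f\in H_\al^*$, the forms $(f\otimes\lambda_{\ali\ga})\cp{\al}{\ali\ga}$ ($\ga\in\pi$) make up a right \p-integral. It is
a multiple of $\lambda$ by Part (a), and evaluation at $a$ shows that the factor is $f(g_\al)$. This proves the first
assertion. Finally, for $y\in H_\al$, \eqref{inv} gives
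$$
\lambda_1(ay_{(1,1)})\,\lambda_\ali(S(y_{(2,\al)}))=\lambda_\al(a_{(1,\al)}y)\,\lambda_\ali(a_{(2,\ali)}).
$$
The right-hand side is $\lambda_\al(g_\al y)$. The left-hand side is $\lambda_\ali(S(y))$, since
$(\lambda_\ali S)_{\al\in\pi}$ is a left \p-integral.
\end{proof}

\subsection{The action of a crossing}
Let $H$ be crossed, with a non-zero right \p-integral $\lambda$. For each $\be$, the family
$(\lambda_{\be\al\bei}\pb)_{\al\in\pi}$ is again a non-zero right \p-integral. As in \cite{Vi1}, we get a homomorphism
$\hp:\pi\to\kk^*$ such that
$$
\lambda_{\be\al\bei}\,\pb=\hp(\be)\,\lambda_\al.
$$
The uniqueness of $\nu$ and of $g_\al$ then implies
\begin{equation}\label{equiv}
\nu\pb=\nu,\qquad\pb(g_\al)=g_{\be\al\bei}.
\end{equation}

\section{The character $\hp$ from the $R$-matrix}\label{s:char}
Here $H$ is a quasitriangular Hopf \p-coalgebra with a non-zero right \p-integral $\lambda$. We express $\hp$ and $g$ in
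terms of the invertible elements
$$
h_\al=(\id\otimes\nu)R_{\al,1},\qquad h'_\al=(\nu\otimes\id)R_{1,\al}.
$$
For $\pi=1$, the next theorem is due to Beattie and Bulacu \cite[\S2]{BB}, who extended results of Drinfeld and Radford.
The proof of Part (a) adapts theirs. The two parts together give $\hp(\al)g_\al=\ell_\al h_\al$, which in finite
dimension is \cite[Theorem~6]{Vi1}.

\begin{theorem}\label{t:char}
For all $\al\in\pi$,
\begin{enumerate}
\item $h_\al h'_\al=\hp(\al)1_\al$;
\item $g_\al h'_\al=\ell_\al$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let us prove Part (a). The family $(\lambda_\al S^2)_{\al\in\pi}$ is a non-zero right \p-integral, so it equals
$q\lambda$ for some $q\in\kk^*$. For $x\in H_\al$, \eqref{u1} and Theorem~\ref{t:int}(b) give
$$
q\,\hp(\al)\,\lambda_\al(x)=\lambda_\al(S^2\pa(x))=\lambda_\al(u_\al xu_\al^{-1})=\lambda_\al(\chi(u_\al)^{-1}u_\al x).
$$
By non-degeneracy, $u_\al=q\hp(\al)\chi(u_\al)$. Since $S^2$ fixes $u_\al$, we obtain from \eqref{u2} that
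$$
u_\al=q\,\hp(\al)\,(u_\al\lh\nu)=q\,\hp(\al)\,\nu(u_1)\,(h_\al h'_\al)^{-1}u_\al.
$$
Hence $h_\al h'_\al=q\nu(u_1)\hp(\al)1_\al$. Taking $\al=1$ and applying $\epsilon$ shows that $q\nu(u_1)=1$.

We prove Part (b) in degree $\be$. Set $\al=\bei$, $R_{\al,\be}=a\otimes b$, and $R_{\al,\be}^{-1}=\bar a\otimes\bar b$.
For $x\in H_1$, \eqref{R1} reads
$$
x_{(2,\al)}\otimes\pb(x_{(1,\be)})=a\,x_{(1,\al)}\,\bar a\otimes b\,x_{(2,\be)}\,\bar b.
$$
Apply $\lambda_\al$ to the first factor, and abbreviate $\chi(\bar a)a$ to $z$. Using \eqref{equiv},
Theorem~\ref{t:int}, and then \eqref{inv}, we get
$$
\lambda_1(x)\,g_\be=\lambda_\al(z\,x_{(1,\al)})\,b\,x_{(2,\be)}\,\bar b
=\lambda_1(z_{(1,1)}x)\,b\,S^{-1}(z_{(2,\al)})\,\bar b.
$$
As $x$ is arbitrary, $1\otimes g_\be=z_{(1,1)}\otimes bS^{-1}(z_{(2,\al)})\bar b$. Applying $\epsilon\otimes\id$ yields
\begin{equation}\label{g}
g_\be=b\,S^{-1}(z)\,\bar b=\bigl(b\,S^{-1}(a)\bigr)\bigl(S(\bar a\lh\nu)\,\bar b\bigr).
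\end{equation}

We compute the two factors. If $R_{\be,\al}=a'\otimes b'$, then $a'\otimes S(b')=S^{-1}\pb(a)\otimes b$ by \eqref{RS}. So
$u_\be=\pb(bS^{-1}(a))$, and $bS^{-1}(a)=u_\be$ by \eqref{u1}. Next, $\pb(h'_\be)=h'_\be$ by \eqref{R4} and
\eqref{equiv}. Therefore \eqref{R3} gives $(a\lh\nu)\otimes b=(1\otimes h'_\be)R_{\al,\be}$. Taking inverses,
$$
(\bar a\lh\nu)\otimes\bar b=\bar a\otimes\bar b\,(h'_\be)^{-1}.
$$
Finally, write $R_{\al,\al}=a''\otimes b''$. By \eqref{RS}, $\bar a\otimes\bar b=S^2(a'')\otimes S(b'')$, and so
$S(\bar a)\bar b=S(b''S^2(a''))=S(u_\al)^{-1}$. Thus \eqref{g} becomes
$g_\be=u_\be S(u_\al)^{-1}(h'_\be)^{-1}=\ell_\be(h'_\be)^{-1}$.
\end{proof}

\begin{corollary}\label{c:uni}
If $H$ is unimodular, then $\hp$ is trivial on the support of $H$, and $g_\al=\ell_\al$ for all $\al\in\pi$.
\end{corollary}
\begin{proof}
When $\nu=\epsilon$, we have $h_\al=h'_\al=1_\al$.
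\end{proof}

\section{Existence of $\pi$-traces}\label{s:trace}
We now decide when a \p-integral gives a \p-trace, and we describe all the traces that arise in this way.

\subsection{Regular $\pi$-traces}
A \emph{\p-trace} for a crossed Hopf \p-coalgebra $H$ is a family of forms $\tr_\al\in H_\al^*$ such that, for
$x,y\in H_\al$ and $\be\in\pi$,
$$
\tr_\al(xy)=\tr_\al(yx),\qquad\tr_\ali(S(x))=\tr_\al(x),\qquad\tr_{\be\al\bei}(\pb(x))=\tr_\al(x).
$$
It is \emph{non-degenerate} if each form $(x,y)\mapsto\tr_\al(xy)$ is. Let $\lambda$ be a non-zero right \p-integral. We
call $\tr$ \emph{regular} if $\tr_\al(x)=\lambda_\al(w_\al x)$ for some invertible elements $w_\al\in H_\al$. By
Theorem~\ref{t:int}(b), a regular \p-trace is non-degenerate, and the converse holds if $H$ is finite dimensional.

The following is a variant of \cite[Lemma~20]{Vi1} which needs no $R$-matrix.

\begin{lemma}\label{l:w}
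Let $w_\al\in H_\al$ for $\al\in\pi$. The forms $\tr_\al(x)=\lambda_\al(w_\al x)$ define a \p-trace if and only if, for
all $\al,\be\in\pi$ and $y\in H_\al$,
\begin{enumerate}
\item $\chi(y)w_\al=w_\al y$;
\item $\chi(S^{-1}(w_\ali))\,g_\al=w_\al$;
\item $\pb(w_\al)=\hp(\be)\,w_{\be\al\bei}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{t:int} and the definition of $\hp$,
\begin{align*}
\tr_\al(xy)&=\lambda_\al(\chi(y)w_\al x),\\
\tr_\ali(S(x))&=\lambda_\al(g_\al xS^{-1}(w_\ali))=\lambda_\al(\chi(S^{-1}(w_\ali))g_\al x),\\
\tr_{\be\al\bei}(\pb(x))&=\hp(\be)\,\lambda_\al(\pb^{-1}(w_{\be\al\bei})x).
\end{align*}
Since $\lambda_\al$ is non-degenerate, the three axioms of a \p-trace are equivalent to (a), (b), and (c) respectively.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{t:trace}
Let $H$ be a quasitriangular Hopf \p-coalgebra such that $H_1$ has a non-zero right integral, and let $\lambda$ be the
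\p-integral which extends it. Then $H$ has a regular \p-trace if and only if the following three conditions hold:
\begin{enumerate}
\item $H$ is unimodular;
\item $H$ has a weak twist;
\item $\hp(\be)=1$ for every $\be$ outside the support of $H$.
\end{enumerate}
In this case, the formula $\tr_\al(x)=\lambda_\al(u_\al\theta_\al x)$ is a bijection from the weak twists to the regular
\p-traces.
\end{theorem}
\begin{proof}
Suppose that invertible elements $w_\al$ satisfy the conditions of Lemma~\ref{l:w}. Apply $\epsilon$ to Conditions (a)
and (c) of the lemma in degree $1$. Since $\epsilon(w_1)\neq0$, we find $\nu=\epsilon\chi=\epsilon$ and $\hp=1$. So
Conditions (a) and (c) of the theorem are necessary.

Assume from now on that these two conditions hold. Then $\chi=S^2$, and Corollary~\ref{c:uni} gives $\hp=1$ and
$g=\ell$. Let $w_\al=u_\al\theta_\al$, where the $\theta_\al$ are arbitrary invertible elements. It remains to show that
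the conditions of Lemma~\ref{l:w} are equivalent to \eqref{twist}.

By \eqref{u1}, $S^2(y)u_\al=u_\al\pa^{-1}(y)$. Hence Condition (a) of the lemma says that
$\pa^{-1}(y)\theta_\al=\theta_\al y$, which is the first identity of \eqref{twist}. When it holds, $\theta_\al$ commutes
with $u_\al$, because $\pa(u_\al)=u_\al$. The left-hand side of Condition (b) is
$$
S(w_\ali)\,\ell_\al=S(\theta_\ali)S(u_\ali)S(u_\ali)^{-1}u_\al=S(\theta_\ali)\,u_\al.
$$
So, given (a), Condition (b) says that $S(\theta_\ali)=\theta_\al$. Finally, by \eqref{u1}, Condition (c) says that
$\pb(\theta_\al)=\theta_{\be\al\bei}$.
\end{proof}

Condition (c) of the theorem is empty when $H$ is full, and Condition (b) holds when $H$ is ribbon. This gives the
announced strengthening of \cite[Theorem~7]{Vi1}.

\begin{corollary}\label{c:ribbon}
Let $H$ be a full ribbon Hopf \p-coalgebra with twist $\theta$ and a non-zero right \p-integral $\lambda$. Then
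$\tr_\al(x)=\lambda_\al(u_\al\theta_\al x)$ is a \p-trace if and only if $H$ is unimodular. A finite dimensional full
ribbon Hopf \p-coalgebra has a non-degenerate \p-trace if and only if it is unimodular.
\end{corollary}

\begin{remark}
In the unimodular ribbon case, there is a quick way to see that $\hp(\al)=1$ when $H_\al\neq0$. The non-zero form
$x\mapsto\lambda_\al(u_\al\theta_\al x)$ is symmetric, so it is invariant under the inner automorphism $\pa$ of $H_\al$.
On the other hand, $\pa$ multiplies it by $\hp(\al)$.
\end{remark}

The next example shows that nothing more can be said about $\hp$ outside the support.

\begin{example}\label{ex}
Suppose that $\operatorname{char}\kk\neq2$. Let $B$ be the $8$-dimensional Hopf algebra generated by a grouplike element
$s$ with $s^2=1$ and by $x_1,x_2$, with $sx_j=-x_js$, $x_j^2=0$, $x_1x_2=-x_2x_1$, and
$\Delta(x_j)=x_j\otimes1+s\otimes x_j$. It is unimodular, with two-sided integral $(1+s)x_1x_2$. It is ribbon for
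$$
R=\tfrac12(1\otimes1+1\otimes s+s\otimes1-s\otimes s),\qquad\theta=1.
$$
Let $N$ be a normal subgroup of $\pi$ and $\omega:\pi\to\kk^*$ a character trivial on $N$. Put $H_\al=B$ for $\al\in N$
and $H_\al=0$ otherwise. Give $H$ the comultiplication, $R$-matrix, and twist of $B$, and let $\pb$ fix $s$ and $x_2$ and
multiply $x_1$ by $\omega(\be)$. Then $H$ is unimodular and ribbon, with support $N$. The coefficient of $x_1x_2$ in the
monomial basis is a right integral, so that $\hp=\omega$. If $\omega\neq1$, then $H$ has no non-degenerate \p-trace.
\end{example}

\section{$\pi$-traces without a ribbon structure}\label{s:notwist}
By Theorem~\ref{t:trace}, a full unimodular quasitriangular Hopf \p-coalgebra has a regular \p-trace exactly when it has
a weak twist. In this section, we determine the groups for which this is always the case.

\subsection{The classification of groups}
We begin with a sufficient condition which is valid over any field and in any dimension. The use of an odd order to
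extract a square root is familiar from the theory of ribbon Hopf algebras, see \cite{KR}.

\begin{lemma}\label{l:odd}
If every element of $\pi$ has finite odd order, then every quasitriangular Hopf \p-coalgebra has a weak twist.
\end{lemma}
\begin{proof}
Set $\theta_\al=c_\al^{(n-1)/2}$, where $n$ is the order of $\al$. By \eqref{c},
$\theta_\al^{-1}x\theta_\al=\pa^{1-n}(x)=\pa(x)$. The other two identities of \eqref{twist} also follow from \eqref{c},
since $\ali$ and $\be\al\bei$ have order $n$.
\end{proof}

For the rest of the paper, $\kk$ is algebraically closed of characteristic different from $2$. Representations of $\pi$
are over $\kk$. Recall that a finite dimensional algebra is \emph{symmetric} if it has a linear form $f$ such that
$(x,y)\mapsto f(xy)$ is symmetric and non-degenerate.

\begin{theorem}\label{t:groups}
The following conditions on a group $\pi$ are equivalent:
\begin{enumerate}
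\item No element of $\pi$ has the eigenvalue $-1$ in a finite dimensional representation of $\pi$;
\item Every finite dimensional full quasitriangular Hopf \p-coalgebra has a weak twist;
\item Every finite dimensional full unimodular quasitriangular Hopf \p-coalgebra has a non-degenerate \p-trace;
\item All the components of every finite dimensional full unimodular quasitriangular Hopf \p-coalgebra are symmetric
algebras.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, which occupy the next three subsections. For a finite dimensional crossed Hopf
\p-coalgebra $H$, we denote by $U_\al$ the subgroup of $\kk^*$ generated by the eigenvalues of $\pa$ on $H_\al$.

\subsection{Weak twists as square roots}

\begin{lemma}\label{l:root}
Let $H$ be a finite dimensional quasitriangular Hopf \p-coalgebra. If $-1\notin U_\al$ for all $\al\in\pi$, then $H$ has
a weak twist.
\end{lemma}
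\begin{proof}
For each subgroup $V$ of $\kk^*$ not containing $-1$, fix a function $f_V:\kk^*\to\kk^*$ such that
$$
f_V(a)^2=a\quad\text{and}\quad f_V(v^2a)=v\,f_V(a)\qquad(a\in\kk^*,\ v\in V).
$$
Such a function exists because squaring is injective on $V$: it is enough to choose a square root of one element in each
coset of $\{v^2\mid v\in V\}$.

Let $f=f_{U_\al}$. The subalgebra $\kk[c_\al]$ is a product of local algebras $\kk[T]/(T-a)^m$ with $a\neq0$, where
$c_\al$ corresponds to $T$. In each factor, $T$ has a unique square root with residue $f(a)$. These roots define
$r_\al\in\kk[c_\al]$ with $r_\al^2=c_\al$. As $\pa$ fixes $c_\al$, it commutes with left and right multiplication by
$c_\al$ and by $r_\al$. By \eqref{c}, the automorphism $\sigma(x)=r_\al^{-1}\pa(x)r_\al$ of $H_\al$ satisfies
$\sigma^2=\id$.

Consider a non-zero joint generalized eigenspace of $x\mapsto c_\al x$, $x\mapsto xc_\al$, and $\pa$, with eigenvalues
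$a$, $b$, and $\mu$. Then $a=\mu^2b$ by \eqref{c}, and $\mu\in U_\al$. The only eigenvalue of $\sigma$ on this space is
$f(a)^{-1}\mu f(b)=1$. So $\sigma$ is a unipotent involution, that is, $\sigma=\id$. Hence $\theta_\al=r_\al^{-1}$
satisfies the first identity of \eqref{twist}.

Since $\pb\pa=\varphi_{\be\al\bei}\pb$ and $S\pa=\varphi_\ali^{-1}S$, we have $U_{\be\al\bei}=U_\al=U_\ali$. The
uniqueness of the square roots and \eqref{c} now give $\pb(r_\al)=r_{\be\al\bei}$ and $S(r_\al)=r_\ali$.
\end{proof}

\subsection{The eigenvalues of the crossing}
The space $H_\al$ is only a representation of the centralizer of $\al$. Nevertheless, the representations of the whole
group control the eigenvalues of $\pa$ on it. The last step below uses the standard Clifford theory of strongly graded
algebras, see \cite{Da}.

\begin{lemma}\label{l:eigen}
Let $H$ be a finite dimensional full quasitriangular Hopf \p-coalgebra. If $\al\in\pi$ does not have the eigenvalue $-1$
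in any finite dimensional representation of $\pi$, then $-1\notin U_\al$.
\end{lemma}
\begin{proof}
Let $U$ be the set of eigenvalues of $\al$ in the finite dimensional representations of $\pi$. Tensor products and duals
show that $U$ is a subgroup of $\kk^*$. Since $-1\notin U$ and $\kk^*$ is divisible, there is a homomorphism
$\kappa:\kk^*\to\kk^*$ which is trivial on $U$ and satisfies $\kappa(-1)=-1$. It suffices to prove that $\kappa(\mu)$ has
finite odd order for each eigenvalue $\mu$ of $\pa$ on $H_\al$. Note also that $\al$ has odd order in every finite
quotient of $\pi$, for otherwise it would have the eigenvalue $-1$ in the regular representation of that quotient.

For $m\in\mathbb Z$, let $\iota$ be the operator on $H_{\al^m}$ which acts by $\kappa(\mu)$ on the generalized
$\mu$-eigenspace of $\pa$. Because $\kappa$ is multiplicative, $\iota\otimes\iota$ is obtained from $\pa\otimes\pa$ by
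the same rule. Hence $\iota$ is an algebra automorphism, it commutes with $\Delta$, and $\iota\otimes\iota$ fixes
$R_{\al,1}$. Moreover $\iota=\id$ on $H_1$, which is a representation of $\pi$.

\emph{Step 1: $\iota$ is given by a character.} For $x\in H_1$, set $y=S(x_{(1,\ali)})\iota(x_{(2,\al)})$. Then
$$
\cp{1}{\al}(y)=S(x_{(2,1)})x_{(3,1)}\otimes S(x_{(1,\ali)})\iota(x_{(4,\al)})=1\otimes y.
$$
By Lemma~\ref{l:basic}(a), $y=\xi(x)1_\al$ for a linear form $\xi$ on $H_1$. The definition of $y$ shows that $\xi$ is an
algebra map, and
\begin{equation}\label{iota}
\iota(z)=z_{(1,\al)}S(z_{(2,\ali)})\iota(z_{(3,\al)})=z_{(1,\al)}\,\xi(z_{(2,1)})\qquad(z\in H_\al).
\end{equation}

\emph{Step 2: $\xi$ is central.} Put $z_\be=(\xi\otimes\id)R_{1,\be}$, an invertible element of $H_\be$. By \eqref{iota}
and \eqref{R3},
$$
R_{\al,1}=(\iota\otimes\id)R_{\al,1}=R_{\al,1}(1\otimes z_1),
$$
so $z_1=1$. Then \eqref{R2} gives $\cp{1}{\be}(z_\be)=1\otimes z_\be$, and $z_\be$ is a non-zero scalar by
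Lemma~\ref{l:basic}(a). Applying $\xi\otimes\id$ to \eqref{R1} for $R_{1,\be}$, we obtain
$$
\xi(x_{(1,1)})\,x_{(2,\be)}=x_{(1,\be)}\,\xi(x_{(2,1)})\qquad(x\in H_\be).
$$
In other words, $\xi$ is central in the convolution algebra $H^*=\bigoplus_\be H_\be^*$. By Lemma~\ref{l:basic}(b), this
algebra is strongly graded: $H_\be^*H_\ga^*=H_{\be\ga}^*$. Now \eqref{iota} says that $f\circ\iota=f\xi$ for
$f\in H_\al^*$. Since $f\mapsto f\circ\iota$ is multiplicative,
\begin{equation}\label{iotan}
f\circ\iota=f\xi^n\qquad(f\in H^*_{\al^n},\ n\geq1).
\end{equation}

\emph{Step 3: a character of a subgroup of finite index.} Let $\mu$ be an eigenvalue of $\pa$ on $H_\al$ and
$\zeta=\kappa(\mu)$. Then $\zeta$ is an eigenvalue of multiplication by $\xi$ on $H_\al^*$. So the central element
$\xi-\zeta\epsilon$ of $H_1^*$ is not invertible, and lies in some maximal two-sided ideal $I$ of $H_1^*$.

The group $\pi$ acts in two ways on the finite set of maximal two-sided ideals $J$ of $H_1^*$, by
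$J\mapsto H_\be^*JH_\bei^*$ and by $J\mapsto J\circ\pb$. Let $\pi'$ be the intersection of the kernels of these actions.
It is normal of finite index, so there is an odd $n\geq1$ with $\tau=\al^n\in\pi'$. For $\be\in\pi'$ we have
$H_\be^*I=IH_\be^*$. Thus
$$
E=\bigoplus_{\be\in\pi'}H_\be^*/IH_\be^*
$$
is a strongly $\pi'$-graded algebra, and $E_1=H_1^*/I$ is a matrix algebra. Consequently $E=E_1\otimes C$, where $C$ is
the centralizer of $E_1$. The algebra $C$ is strongly graded with $C_1=\kk$, so each $C_\be$ is spanned by an invertible
element $e_\be$.

The map $f\mapsto f\circ\varphi_\tau$ induces an algebra automorphism $\Psi$ of $E$ which sends $E_\be$ to
$E_{\tau^{-1}\be\tau}$. It preserves $E_1$, hence $C$. We can therefore define $\omega(\be)\in\kk^*$ by
$$
\Psi(e_\be)=\omega(\be)\,e_\tau^{-1}e_\be e_\tau.
$$
As $\Psi$ and conjugation by $e_\tau$ are both multiplicative, $\omega$ is a character of $\pi'$. The number
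$\omega(\tau)$ is an eigenvalue of $\tau=\al^n$ in the finite dimensional representation of $\pi$ induced from $\omega$.
Hence $\omega(\tau)\in U$.

On $H_\tau$, the operator $\iota^n$ acts by $\kappa(\mu')$ on the generalized $\mu'$-eigenspace of
$\varphi_\tau=\pa^n$. It is thus a polynomial in $\varphi_\tau$, and its transpose induces an operator on $E_\tau$. Since
$\Psi(e_\tau)=\omega(\tau)e_\tau$, this operator multiplies $e_\tau$ by $\kappa(\omega(\tau))=1$. By \eqref{iotan}, it is
also multiplication by $\xi^{n^2}$, whose image in $E_1$ is $\zeta^{n^2}$. Therefore $\zeta^{n^2}=1$, with $n^2$ odd.
\end{proof}

\subsection{Components which are not symmetric}
We use the twisted doubles of \cite[\S2]{Vi2}. Let $A$ be a finite dimensional Hopf algebra with antipode $S_A$, and let
$\phi$ be an action of $\pi$ on $A$ by Hopf algebra automorphisms. Then there is a quasitriangular Hopf \p-coalgebra
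$D(A,\phi)$ whose component of degree $\be$ is the space $A\otimes A^*$. It contains $A$ and $A^*$ as subalgebras, with
$af=a\otimes f$ and
\begin{equation}\label{double}
f\,a=a_{(2)}\;f\bigl(a_{(3)}\,?\,\phi_\be S_A^{-1}(a_{(1)})\bigr)\qquad(a\in A,\ f\in A^*),
\end{equation}
where $?$ stands for the argument of the form. Its antipode restricts to $\phi_\be S_A$ on $A$, so that $S^2$ restricts
to $S_A^2$. Its neutral component is the Drinfeld double of $A$, which is unimodular \cite{Ra}. Thus $D(A,\phi)$ is
finite dimensional, full, and unimodular.

The Hopf algebra $A$ below is the bosonization of a quantum linear space \cite{AS}. Its weights satisfy a relation which
is incompatible with $S_A^2$. A related mechanism underlies the example of Halbig and Kr\"ahmer \cite{HK} of a Hopf
algebra without a modular pair in involution.

\begin{lemma}\label{l:counter}
Suppose that $\al\in\pi$ has the eigenvalue $-1$ in a finite dimensional representation $W$ of $\pi$. Then there is a
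twisted double $H=D(A,\phi)$, with $\dim A=2^{6+\dim W}$, such that $H_\al$ is not a symmetric algebra.
\end{lemma}
\begin{proof}
Let $i\in\kk$ with $i^2=-1$, and let $\Gamma=\langle s\rangle\times\langle t\rangle$, where $s$ has order $2$ and $t$ has
order $4$. The algebra $A$ is generated by $\kk\Gamma$, the space $W$, and two elements $y,z$. To each generator $p$ we
attach an element $\ga_p\in\Gamma$ and a character $\eta_p$ of $\Gamma$:
$$
\begin{array}{c|ccc}
p&\ga_p&\eta_p(s)&\eta_p(t)\\\hline
x\in W&s&-1&1\\
y&st^2&-1&-1\\
z&t&1&i
\end{array}
$$
The relations are $\ga p=\eta_p(\ga)p\ga$ for $\ga\in\Gamma$ and, for all $x\in W$,
$$
x^2=y^2=z^4=0,\qquad xy=-yx,\qquad xz=zx,\qquad yz=-zy.
$$
The elements of $\Gamma$ are grouplike and $\Delta(p)=p\otimes1+\ga_p\otimes p$. We have
$\eta_p(\ga_{p'})\eta_{p'}(\ga_p)=1$ for distinct generators, and $\eta_p(\ga_p)$ has order $2,2,4$ in the three rows. By
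\cite{AS}, $A$ is a Hopf algebra with the basis of ordered monomials, so that $\dim A=8\cdot2^{\dim W}\cdot2\cdot4$. It
is graded by $\deg p=1$, with $A_0=\kk\Gamma$. Note that $S_A^{-1}(p)=-p\ga_p^{-1}$ and
$S_A^2(p)=\eta_p(\ga_p)^{-1}p$. Let $\pi$ act on $A$ through $W$, fixing $\Gamma$, $y$, and $z$, and let $H=D(A,\phi)$.

Consider the $H_\al$-module induced from the character $f\mapsto f(1)$ of $A^*$. By \eqref{double}, it is the space $A$,
on which $A$ acts by left multiplication and $A^*$ acts by
$$
f\cdot m=(\id\otimes f)\delta(m),\qquad\text{where}\quad\delta(m)=m_{(2)}\otimes m_{(3)}\,\phi_\al S_A^{-1}(m_{(1)}).
$$
Writing $\delta(m)=m_{[0]}\otimes m_{[1]}$, we have
\begin{equation}\label{delta}
\delta(am)=a_{(2)}m_{[0]}\otimes a_{(3)}m_{[1]}\,\phi_\al S_A^{-1}(a_{(1)}).
\end{equation}
In particular, if $\delta(v)=v\otimes1$, then $m\mapsto mv$ is $H_\al$-linear.

We construct such an element $v$. Let $p$ be a generator with $\phi_\al(p)=d\,p$, $d\in\kk$. By \eqref{delta},
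\begin{equation}\label{deltap}
\delta(pm)=pm_{[0]}\otimes m_{[1]}\ga_p^{-1}+\ga_pm_{[0]}\otimes p\,m_{[1]}\ga_p^{-1}
-d\,m_{[0]}\otimes m_{[1]}\,p\,\ga_p^{-1}.
\end{equation}
Say that $m$ has \emph{weight} $(a,b;\ga)$ if $sm=am$, $tm=bm$, and $\delta(m)=m\otimes\ga$, where $a,b\in\kk$ and
$\ga\in\Gamma$. For such an $m$, \eqref{deltap} becomes
\begin{equation}\label{weight}
\delta(pm)=pm\otimes\ga\ga_p^{-1}+\bigl(\ga_pm-d\,\eta_p(\ga)\,m\bigr)\otimes p\,\ga\ga_p^{-1}.
\end{equation}

Choose $m\in\kk\Gamma$, $m\neq0$, with $sm=-m$ and $tm=-im$. It has weight $(-1,-i;1)$, because
$\delta(\ga)=\ga\otimes1$ for $\ga\in\Gamma$. By \eqref{weight},
$$
\delta(zm)=zm\otimes t^{-1}-(1+i)\,m\otimes zt^{-1}.
$$
Now use \eqref{deltap}, together with $tzm=zm$ and $t^{-1}z=-izt^{-1}$. The first term above contributes
$z^2m\otimes t^{-2}+(1+i)zm\otimes zt^{-2}$ to $\delta(z^2m)$. The second contributes
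$$
-(1+i)\bigl(zm\otimes zt^{-2}-i\,m\otimes z^2t^{-2}+i\,m\otimes z^2t^{-2}\bigr).
$$
Hence $z^2m$ has weight $(-1,i;t^2)$. On $z^2m$, the element $\ga_y=st^2$ acts by $1=\eta_y(t^2)$. So, by
\eqref{weight}, $yz^2m$ has weight $(1,-i;s)$. Finally, choose $x\in W$, $x\neq0$, with $\phi_\al(x)=-x$. On $yz^2m$, the
element $\ga_x=s$ acts by $1=-\eta_x(s)$. By \eqref{weight} with $d=-1$, the non-zero element
$$
v=xyz^2m
$$
satisfies $\delta(v)=v\otimes1$. Moreover $v$ commutes with $\Gamma$, since $\eta_x\eta_y\eta_z^2=1$, and
$S_A^2(v)=(-1)(-1)i^{-2}v=-v$.

Suppose that $H_\al$ is symmetric. Its symmetric form is $\lambda_\al(w\,\cdot\,)$ for an invertible $w\in H_\al$. As in
Lemma~\ref{l:w}(a), and because $H$ is unimodular, $wa=S_A^2(a)w$ for all $a\in A$. Let $e=w\cdot1\in A$. Then
$w\cdot a=S_A^2(a)e$ for $a\in A$. Since $w$ acts bijectively, $e$ is invertible in $A$, and so is its component
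$e_0\in\kk\Gamma$ of degree $0$. Right multiplication by $v$ is $H_\al$-linear, whence
$$
ev=(w\cdot1)v=w\cdot v=S_A^2(v)e=-ve.
$$
In degree $4$, this reads $e_0v=-ve_0=-e_0v$. Thus $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
Lemmas~\ref{l:eigen} and~\ref{l:root} show that (a) implies (b). A finite dimensional Hopf algebra has a non-zero
integral, so (b) implies (c) by Theorem~\ref{t:trace}. Clearly (c) implies (d). Finally, (d) implies (a) by
Lemma~\ref{l:counter}.
\end{proof}

\begin{corollary}
Let $\pi$ be finite or abelian. Then every finite dimensional full unimodular quasitriangular Hopf \p-coalgebra has a
non-degenerate \p-trace if and only if every element of $\pi$ has finite odd order.
\end{corollary}
\begin{proof}
An element of odd order never has the eigenvalue $-1$. Conversely, let $\al$ have even or infinite order. If $\pi$ is
finite, $\al$ has the eigenvalue $-1$ in the regular representation. If $\pi$ is abelian, the character $\al\mapsto-1$ of
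$\langle\al\rangle$ extends to $\pi$, since $\kk^*$ is divisible.
\end{proof}

\begin{remark}
For general groups, Condition (a) of Theorem~\ref{t:groups} is strictly weaker than the hypothesis of
Lemma~\ref{l:odd}. It holds for every finitely generated group without non-trivial finite quotients, because finitely
generated linear groups are residually finite. Higman's group is a torsion-free example. We do not know the analogue of
Theorem~\ref{t:groups} in characteristic $2$.
\end{remark}

\begin{thebibliography}{DNR}

\bibitem[ADV]{ADV} A.~T. Abd El-hafez, L. Delvaux, and A. Van Daele, \emph{Group-cograded multiplier Hopf
($*$-)algebras}, arXiv:math/0404026.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Lifting of quantum linear spaces and pointed Hopf algebras
of order $p^3$}, J. Algebra \textbf{209} (1998), 658--691.

\bibitem[BB]{BB} M. Beattie and D. Bulacu, \emph{On the antipode of a co-Frobenius (co)quasitriangular Hopf algebra},
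arXiv:0706.0287.

\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet, and A.~M. Gainutdinov, \emph{Modified trace is a symmetrised integral},
arXiv:1801.00321.

\bibitem[BBT]{BBT} M. Beattie, D. Bulacu, and B. Torrecillas, \emph{Radford's $S^4$ formula for co-Frobenius Hopf
algebras}, J. Algebra \textbf{307} (2007), 330--342; arXiv:math/0511535.

\bibitem[Da]{Da} E.~C. Dade, \emph{Group-graded rings and modules}, Math. Z. \textbf{174} (1980), 241--262.

\bibitem[DC]{DC} K. De Commer, \emph{A study of Galois objects for algebraic quantum groups}, arXiv:0711.1319.

\bibitem[DNR]{DNR} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu, and \c{S}. Raianu, \emph{Hopf algebras: an
introduction}, Marcel Dekker, 2001.

\bibitem[FG]{FG} A.~F. Fontalvo Orozco and A.~M. Gainutdinov, \emph{Module traces and Hopf group-coalgebras},
arXiv:1809.01122.

\bibitem[Ha]{Ha} N.-P. Ha, \emph{Modified trace from pivotal Hopf $G$-coalgebra}, arXiv:1804.02416.

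\bibitem[HK]{HK} S. Halbig and U. Kr\"ahmer, \emph{A Hopf algebra without a modular pair in involution}, Geometric
Methods in Physics XXXVII, Birkh\"auser, 2019.

\bibitem[KR]{KR} L.~H. Kauffman and D.~E. Radford, \emph{A necessary and sufficient condition for a finite-dimensional
Drinfel'd double to be a ribbon Hopf algebra}, J. Algebra \textbf{159} (1993), 98--114.

\bibitem[Ra]{Ra} D.~E. Radford, \emph{Minimal quasitriangular Hopf algebras}, J. Algebra \textbf{157} (1993), 285--315.

\bibitem[Tu]{Tu} V. Turaev, \emph{Homotopy field theory in dimension 3 and crossed group-categories},
arXiv:math/0005291.

\bibitem[Vi1]{Vi1} A. Virelizier, \emph{Hopf group-coalgebras}, J. Pure Appl. Algebra \textbf{171} (2002), 75--122;
arXiv:math/0012073.

\bibitem[Vi2]{Vi2} A. Virelizier, \emph{Graded quantum groups and quasitriangular Hopf group-coalgebras}, Comm. Algebra
\textbf{33} (2005), 3029--3050; arXiv:math/0312330.

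\end{thebibliography}
\end{document}
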